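\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\ot}{\otimes}
\begin{document}
\title{Bargmann Fock Construction for Every\\ Compact Semisimple Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kempf's Bargmann Fock construction concerns oscillators in the defining
representation of $SU_q(d)$, where the braiding has only two eigenvalues.
Here the bosonic construction is carried out for every irreducible
representation of every $q$-deformed compact semisimple group. The
$R$-matrix commutation relation survives, with the Kronecker symbol replaced
by an operator of norm exactly one. For $q>1$ this operator approaches a
projection exponentially fast at high excitation, and the replacement is
unavoidable outside the Hecke case. An exact sum rule for Clebsch-Gordan
coefficients proves a conjecture of Bhattacharjee, Giselsson and Neshveyev.
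The phase space of the highly excited states is then identified in full
generality. Time evolution remains unitary under driving forces.
\end{abstract}

\section{Introduction}
Oscillators with quantum group symmetry have been studied along several lines
[see e.g.\ 1--6]. Kempf [1] gave a Bargmann Fock representation of the
$SU_q(d)$ covariant algebra of Pusz and Woronowicz [2]. For other
representations there are algebras defined by generators and relations [4]
and formal deformations [5]. On Hilbert space the closest work is that of
Bhattacharjee, Giselsson and Neshveyev [6], who use the Fock space defined
below. They derive approximate commutation relations and identify the algebra
of the oscillators modulo compact operators. These results assume a
conjecture on Clebsch-Gordan coefficients, which they verify for $SU(d)$ when
the highest weight is regular or a multiple of the first fundamental weight.
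I will remove this assumption and also determine the exact size of the error
in the commutation relations. Only the bosonic case is treated.

Let $G$ be a simply connected compact semisimple group. Since
$G_q\cong G_{1/q}$, we take $q\ge1$. For simple roots $\alpha$ the
conventions are
\[
\Delta E_\alpha=E_\alpha\ot1+K_\alpha\ot E_\alpha,\quad
\Delta F_\alpha=F_\alpha\ot K_\alpha^{-1}+1\ot F_\alpha,\quad
E_\alpha^*=F_\alpha K_\alpha ,
\]
where $K_\mu$ acts on vectors of weight $\mu'$ as $q^{(\mu,\mu')}$. Let
$V_\mu$ be the irreducible unitary module of highest weight $\mu$. Put
$c(\mu)=(\mu,\mu+2\rho)$, with $\rho$ half the sum of the positive roots. On
dominant weights $c$ increases with the dominance order.

We use the standard properties of the universal $R$-matrix [see 7]. It
multiplies $\xi\ot\xi'$ by $q^{({\rm wt}\,\xi,{\rm wt}\,\xi')}$, up to terms
with $F$'s in the first and $E$'s in the second leg. The operator
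flip$\,\circ R$ is a braiding, $({\rm id}\ot\Delta)R=R_{13}R_{12}$, and
\begin{equation}\label{mono}
R^*R=R_{21}R=q^{c(\nu)-c(\mu)-c(\mu')}\quad\mbox{on }
V_\nu\subset V_\mu\ot V_{\mu'} .
\end{equation}

Fix a dominant weight $\lambda\ne0$. Let $v_1,\dots,v_d$ be an orthonormal
weight basis of $V=V_\lambda$, with $v=v_1$ of highest weight. The
$n$-particle space $\F_n\cong V_{n\lambda}$ is the submodule of $V^{\ot n}$
generated by $v^n:=v^{\ot n}$. Let $P_n$ be the projection onto it. On the
Fock space $\F=\bigoplus_n\F_n$ let $N$ be the particle number. The
normalized braiding of $V\ot V$ is
\[
b:=q^{-(\lambda,\lambda)}\,{\rm flip}\circ R,\qquad
b^{ik}_{jl}:=\langle v_i\ot v_k,\,b\,(v_j\ot v_l)\rangle .
\]
It is self-adjoint. We write $b_k$ for $b$ acting on the factors $k,k+1$. The
operators $b_1,\dots,b_{n-1}$ fix every vector of $\F_n$.

Call a simple root $\alpha$ \emph{active} if $(\lambda,\alpha)>0$. Let
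$\gamma$ be the least such value, and call $\alpha$ \emph{minimal} if
$(\lambda,\alpha)=\gamma$. Put
\[
t:=q^{2\gamma},\qquad [n]:=1+t+\dots+t^{n-1}.
\]
Let us define the raising operators by
\begin{equation}
a^\dagger_i\,\psi:=[n+1]^{1/2}\,P_{n+1}(v_i\ot\psi),\qquad\psi\in\F_n ,
\end{equation}
and the lowering operators $a^i$ as their adjoints. With summation over
repeated indices we have $a^\dagger_ia^i=[N]$ and
\begin{equation}\label{ccr}
a^\dagger_ra^\dagger_s=(P_2)^{kl}_{rs}\,a^\dagger_ka^\dagger_l
=b^{kl}_{rs}\,a^\dagger_ka^\dagger_l\ ,\qquad
a^ia^\dagger_j-t\,b^{ik}_{jl}\,a^\dagger_ka^l=D^i_j\ .
\end{equation}
The last equation defines $D$. Each term on its left grows like $[N]$, and
the point is that they cancel almost completely. Regard the matrix $(D^i_j)$
as an operator $D_n$ on $V\ot\F_n$; clearly $D_0=1$. For a highest weight
$\nu$ of $V\ot\F_n$ put $m_\nu:=q^{c(\nu)-c((n+1)\lambda)}$.

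\medskip\noindent{\bf Theorem 1.} {\it For all $G$, $\lambda$, $q\ge1$ and
$n\ge1$ the operator $D_n$ is a self-adjoint intertwiner with the following
properties.
\begin{enumerate}
\item[(a)] $D_n=1$ on $\F_{n+1}$ and on $V_{(n+1)\lambda-\alpha}$ for every
minimal $\alpha$.
\item[(b)] On each isotypic component with $\nu\ne(n+1)\lambda$ the norm of
$D_n$ is at most $(t^{n+1}m_\nu)^{1/2}\le1$. Hence $\|D_n\|=1$.
\item[(c)] If $q>1$, there are $C,\epsilon>0$ with
$\|D_n-\Pi_n\|\le Cq^{-\epsilon n}$, where $\Pi_n$ projects onto the
components listed in (a).
\end{enumerate}}

For the defining representation of $SU_q(d)$ we have $t=q^2$, and
$V\ot\F_n$ consists only of the two components in (a). Thus
$D^i_j=\delta^i_j$, and Eq.\ref{ccr} is the bosonic algebra of [1], up to
index conventions. The algebra of [1] with parameter $1/q$ arises from it by
$a^\dagger_i\to t^{-(N-1)/2}a^\dagger_i$. In general this rescaling gives
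$a^ia^\dagger_j-b^{ik}_{jl}a^\dagger_ka^l=t^{-N}D^i_j$.

\section{Commutation relations}
Let us prove Theorem 1. Denote by $B_n$ the compression of $b_1$ to
$V\ot\F_n$. Since $a^l\psi=[n]^{1/2}(\langle v_l|\ot1)\psi$ on $\F_n$, the
matrices $(a^ia^\dagger_j)$ and $(b^{ik}_{jl}a^\dagger_ka^l)$ are
$[n+1]P_{n+1}$ and $[n]B_n$. Therefore
\begin{equation}
D_n=[n+1]\,P_{n+1}-t\,[n]\,B_n .
\end{equation}
This is a self-adjoint intertwiner. On $\F_{n+1}$ it equals
$[n+1]-t[n]=1$, and on the orthogonal complement it equals $-t[n]B_n$.

\medskip\noindent{\it The weights.}
A highest weight vector $x\in V\ot\F_n$ is orthogonal to the ranges of the
$F_\alpha$. These ranges and $V\ot v^n$ span the space. So the component
$\xi\ot v^n$ of $x$ in $V\ot v^n$, its \emph{leading term}, is not zero.
Hence $\nu=(n+1)\lambda-\beta$, where $\lambda-\beta$ is the weight of $\xi$.

Let $\beta\ne0$. The inactive $F_\alpha$ annihilate $v$, so $\beta$ contains
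an active simple root $\alpha$, and $(\lambda,\beta)\ge\gamma$. The weight
$(n+1)\lambda-\alpha$ is dominant and dominates $\nu$. Thus
\begin{equation}\label{cas}
c((n+1)\lambda)-c(\nu)\ \ge\ 2(n+1)(\lambda,\alpha)\ \ge\ 2(n+1)\gamma ,
\qquad m_\nu\le t^{-(n+1)} .
\end{equation}

Moreover $(\lambda,\beta)=\gamma$ holds only if $\beta$ is a minimal simple
root. Indeed, $\beta$ then contains exactly one active root. If it contained
any further root, $\xi$ would lie in the span of the ranges of the inactive
$F_{\alpha'}$. But $\F_n$ has no weight $n\lambda-\alpha'$, so
$E_{\alpha'}x=0$ gives $E_{\alpha'}\xi=0$. This would force $\xi=0$.

\medskip\noindent{\it Proof of (a).}
For any unit vector $\xi\in V$ of weight $\lambda-\beta$, $\beta\neq0$, we
have
\begin{equation}\label{move}
b\,(\xi\ot v)=s\;v\ot\xi,\qquad s=q^{-(\lambda,\beta)} .
\end{equation}
Put $\xi_k=v^k\ot\xi\ot v^{n-k}$ for $0\le k\le n$. These vectors are
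orthonormal.

Now let $\beta=\alpha$ be minimal, so $s^2=1/t$. On the plane spanned by
$\xi\ot v$ and $v\ot\xi$ the operator $b$ is self-adjoint and has the
eigenvalue 1. Hence $b(v\ot\xi)=s\,\xi\ot v+(1-s^2)\,v\ot\xi$. The fixed
vector is $\xi\ot v+s^{-1}v\ot\xi$, and the other eigenvalue is $-1/t$.

The weight space $(n+1)\lambda-\alpha$ of $V\ot\F_n$ is therefore spanned by
$\xi_0$ and $\sum_{k\ge1}s^{-k}\xi_k$. The expectation values of $b_1$ in
these two orthogonal states are $0$ and $1-s^2/[n]$. One eigenvalue of $B_n$
on this plane is 1 and belongs to $\F_{n+1}$. Taking the trace, the other is
$-1/(t[n])$. This proves (a).

\medskip\noindent{\it Proof of (b) for $q>1$.}
Let $x$ be a unit vector in the isotypic component $\nu\ne(n+1)\lambda$ with
$B_nx=\vartheta x$. Write $m=m_\nu<1$. We have to show
\begin{equation}\label{key}
|\vartheta|\le m^{1/2}\,t^{(n-1)/2}/[n] .
\end{equation}
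For $\kappa\ne2\lambda$ let $p_{\kappa,k}$ project the factors $k,k+1$ onto
the isotypic component $\kappa$ of $V\ot V$. On this component $|b|$ is the
number $r_\kappa=q^{(c(\kappa)-c(2\lambda))/2}<1$.

The operator $M=b_1\cdots b_nb_n\cdots b_1$ is
$q^{-2n(\lambda,\lambda)}R_{21}R$ on $V\ot V^{\ot n}$. So $Mx=mx$ by
Eq.\ref{mono}. As $b_2,\dots,b_n$ are self-adjoint and fix $x$, we get
$m\langle x,b_1^{-1}x\rangle=\langle x,b_1^{-1}Mx\rangle=\vartheta$.
Consequently
\begin{equation}\label{one}
(m^{-1}-1)\,|\vartheta|=|\langle x,(b_1^{-1}-b_1)x\rangle|
\le\sum_\kappa(r_\kappa^{-1}-r_\kappa)\,\|p_{\kappa,1}x\|^2 .
\end{equation}

To bound this sum we move the first particle through the others, once with
each of the two crossings:
\[
x^\pm_0=x,\qquad x_k^\pm=b_k^{\pm1}x^\pm_{k-1}\ \in\ \F_k\ot V\ot\F_{n-k}.
\]
Then $\|x_n^\pm\|^2=\langle x,M^{\pm1}x\rangle=m^{\pm1}$. Put
$y^\pm_{\kappa,k}=p_{\kappa,k}x^\pm_{k-1}$ and
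$A^\pm_\kappa=\sum_{k=1}^n\|y^\pm_{\kappa,k}\|^2$. Adding the changes of the
squared norm in the $n$ steps gives
\begin{equation}\label{tele}
1-m=\sum_\kappa(1-r_\kappa^2)A^+_\kappa,\qquad
m^{-1}-1=\sum_\kappa(r_\kappa^{-2}-1)A^-_\kappa .
\end{equation}

Fix $\kappa$ and drop it from the notation, so that $y:=y_1^\pm=p_1x$. For
$k<n$ the operator $b_{k+1}$ fixes $x_{k-1}^\pm$. Hence
$x^\pm_k=b_k^{\pm1}b_{k+1}^{\pm1}x^\pm_{k-1}$. By naturality of the braiding,
$b_k^{\pm1}b_{k+1}^{\pm1}$ intertwines $p_k$ with $p_{k+1}$, so
\[
y^\pm_{k+1}=b_k^{\pm1}b_{k+1}^{\pm1}\,y_k^\pm .
\]
This recursion has two consequences.

First, $(b_kb_{k+1})^*\,b_k^{-1}b_{k+1}^{-1}=1$. So
$\langle y_k^+,y_k^-\rangle=\|y\|^2$, and
$\|y_k^+\|\,\|y_k^-\|\ge\|y\|^2$ for all $k$.

Second, on $V_\kappa\ot V$ Eq.\ref{mono} gives
\[
(b_1b_2)^*b_1b_2=q^{-4(\lambda,\lambda)}R_{21}R
\ \le\ q^{-2(\lambda,2\lambda-\kappa)}\ \le\ t^{-1}.
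\]
So the numbers $u_k=\|y_k^+\|^2$ satisfy $u_{k+1}\le u_k/t$.

If $y\ne0$, all $u_k$ are positive, and $u_k/u_l\ge t^{l-k}\ge1$ for $k<l$.
The function $z+1/z$ increases for $z\ge1$. Therefore
\[
A^+A^-\ \ge\ \|y\|^4\sum_{k,l}\frac{u_k}{u_l}\ \ge\
\|y\|^4\sum_{k,l}t^{l-k}\ =\ \|y\|^4\,[n]^2\,t^{1-n}.
\]
The resulting bound is trivial for $y=0$. Now apply the Cauchy-Schwarz
inequality to Eq.\ref{tele}, and then use Eq.\ref{one}:
\[
\frac{1-m}{m^{1/2}}\ \ge\ \sum_\kappa(r_\kappa^{-1}-r_\kappa)
(A^+_\kappa A^-_\kappa)^{1/2}\ \ge\
[n]\,t^{(1-n)/2}\,\frac{1-m}{m}\,|\vartheta| .
\]
This is Eq.\ref{key}. Together with Eq.\ref{cas} it gives (b).

\medskip\noindent{\it Proof of (b) for $q=1$.}
Now $b$ is the flip. Let $Q\ge0$ be $c(2\lambda)$ minus the Casimir operator
of $V\ot V$. It commutes with $b$ and vanishes on $\F_2$. With $x$ as above,
\[
\sum_{j=2}^{n+1}Q_{1j}\,x=Ex,\qquad E=c((n+1)\lambda)-c(\nu)>0 .
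\]
The vector $x$ is symmetric in its last $n$ factors, so
$\langle x,Q_{12}x\rangle=E/n$. For $j\ge3$ we have $b_1Q_{1j}=Q_{2j}b_1$ and
$Q_{2j}x=0$. Hence $E|\vartheta|=|\langle x,b_1Q_{12}x\rangle|\le E/n$, which
is Eq.\ref{key} again.

\medskip\noindent{\it Proof of (c).}
We have
\[
t^{n+1}m_\nu=q^{-2(n+1)((\lambda,\beta)-\gamma)+(\beta,\beta-2\rho)} .
\]
Only finitely many $\beta$ occur. Outside the range of $\Pi_n$ they satisfy
$(\lambda,\beta)>\gamma$. So (c) follows from (a) and (b). \hfill$\Box$

\medskip
The same estimate gives the exact angle between $V\ot\F_n$ and $\F_n\ot V$:
\begin{equation}\label{angle}
\|(1\ot P_n)(P_n\ot1)-P_{n+1}\|=t^{(n-1)/2}/[n] .
\end{equation}
Indeed, $W=b_n\cdots b_1$ maps $V\ot\F_n$ onto $\F_n\ot V$, and
$m_\nu^{-1/2}W$ is unitary between the isotypic components $\nu$. Also
$\langle x,Wx'\rangle=\langle x,B_nx'\rangle$ for $x,x'\in V\ot\F_n$. So the
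norm is the maximum of $m_\nu^{-1/2}|\vartheta|$ over
$\nu\neq(n+1)\lambda$. Eq.\ref{key} bounds it, and the components in (a)
attain the bound. Estimates of this kind are known in rank one from the
Jones-Wenzl projections and from the XXZ chain [8,9].

\section{Bargmann Fock representation}
The formalism of [1] now carries over. For $n\ge2$ the number in
Eq.\ref{angle} is less than 1. Therefore
$\F_{n+1}=(V\ot\F_n)\cap(\F_n\ot V)$. This recovers the known fact that the
quadratic relations in Eq.\ref{ccr}, the quantum Pl\"ucker relations, are the
only relations among the raising operators [see 4].

Let the wave functions be polynomials in variables $\bar\eta_i$ with
$\bar\eta_r\bar\eta_s=(P_2)^{kl}_{rs}\bar\eta_k\bar\eta_l$. For a word
$I=(i_1,\dots,i_n)$ put $\bar\eta_I=\bar\eta_{i_1}\cdots\bar\eta_{i_n}$. A
wave function of degree $n$ is uniquely $\psi^I\bar\eta_I$ with a coefficient
tensor in $\F_n$. We identify it with the state
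$\psi^Ia^\dagger_{i_1}\cdots a^\dagger_{i_n}|0\rangle$, which is
$([n]!)^{1/2}$ times that tensor. Then $a_i^\dagger$ is left multiplication
by $\bar\eta_i$, and $a^i$ is the derivative
\[
\partial^i(\psi^I\bar\eta_I)=[n]\,\psi^{iJ}\bar\eta_J .
\]
Eq.\ref{ccr} is its Leibniz rule. With
$\partial^I=\partial^{i_n}\cdots\partial^{i_1}$, the Fock scalar product
becomes
\begin{equation}
(\phi,\psi)=\sum_{n\ge0}\frac1{[n]!}\sum_{|I|=n}
\overline{(\partial^I\phi)(0)}\;(\partial^I\psi)(0),
\end{equation}
because both sides equal $\sum_n[n]!\sum_{|I|=n}\overline{\phi^I}\psi^I$.
This is the algebraic integral of [1], and it is positive definite. The
Hilbert space consists of the power series of finite norm.

Taylor's formula reads $\psi=\sum_I\bar\eta_I(\partial^I\psi)(0)/[|I|]!$, and
$(\partial^I\psi)(0)=(\bar\eta_I,\psi)$. Write $\eta^I$ for the conjugate of
$\bar\eta_I$. The evolution over a time $\tau$ with $H=\omega[N]$ then has
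the kernel
\begin{equation}
\sum_{n\ge0}\frac{e^{-i\omega\tau[n]}}{[n]!}\sum_{|I|=n}\bar\eta'_I\ot\eta^I .
\end{equation}

\section{Highly excited states}
Let $x\in V_\lambda\ot V_\mu$ be a unit highest weight vector of weight
$\nu$, and put $\lambda'=\nu-\mu$. Write $x=\sum_\delta x_\delta$, where the
two factors of $x_\delta$ have the weights $\lambda'+\delta$ and
$\mu-\delta$. Thus $x_0$ is the leading term.

\medskip\noindent{\bf Theorem 2.} {\it For all dominant $\lambda,\mu$,
\begin{equation}\label{sum}
\begin{aligned}
\sum_\delta q^{2(\nu+2\rho,\delta)}\|x_\delta\|^2&=q^{c(\lambda)-c(\lambda')}
&&(q>1),\\
\sum_\delta 2(\nu+2\rho,\delta)\,\|x_\delta\|^2&=c(\lambda)-c(\lambda')
&&(q=1).
\end{aligned}
\end{equation}
There is a constant $C$, independent of $n\ge1$, such that
\begin{equation}\label{cg}
{\rm dist}(x,V\ot v^n)^2\le\frac{C\,\|x\|^2}{[n]},\qquad
\|P_{n+1}(\xi\ot v^n)\|^2\le\frac{\|\xi\|^2}{[n+1]}
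\end{equation}
for all $x$ in the span of the highest weight vectors of $V\ot\F_n$ and all
$\xi\perp v$.}

\medskip
The conjecture of [6], as described in its introduction, is that these two
quantities tend to zero. Eq.\ref{cg} proves this uniformly and with a rate.
For $q=1$ an earlier argument for the first limit is discussed in [6] and
considered incomplete there. The use of $R$ below is related to the linear
equation for fusion matrices of [10].

\medskip\noindent{\it Proof.}
Let $q>1$. Write $R=\sum r'\ot r''$, a finite sum when $r'$ acts on $V$. Each
$r''$ lies in the algebra generated by the $E$'s and $K$'s. On $x$ this
algebra acts by the character $\chi$ with $\chi(E_\alpha)=0$ and
$\chi(K_{\mu'})=q^{(\mu',\nu)}$. With $S$ the antipode we have
$1\ot r''=\sum(S(r''_{(1)})\ot1)\Delta(r''_{(2)})$. Using
$({\rm id}\ot\Delta)R=R_{13}R_{12}$ and $({\rm id}\ot\chi)R=K_\nu$, we obtain
\[
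Rx=(K_\nu w\ot1)\,x,\qquad w=\sum r'S(r'') .
\]
The element $w$ is the antipode of Drinfeld's element. Conjugation by it is
therefore $S^{-2}$ [7], which is also conjugation by $K_{2\rho}$. As
$wv=q^{-(\lambda,\lambda)}v$, Schur's lemma gives
$w=q^{-c(\lambda)}K_{2\rho}$ on $V$. Taking norms and using Eq.\ref{mono},
\[
\sum_\delta q^{2(\nu+2\rho,\lambda'+\delta)-2c(\lambda)}\|x_\delta\|^2
=q^{c(\nu)-c(\lambda)-c(\mu)} .
\]
Since $c(\nu)-c(\mu)-2(\nu+2\rho,\lambda')=-c(\lambda')$, this is the first
sum rule.

For $q=1$ choose root vectors $e_\theta$, $\theta>0$, such that
$2\sum_\theta e_\theta^*e_\theta$ acts on the weight space $\mu'$ of $V_\mu$
as $c(\mu)-c(\mu')$. From $(1\ot e_\theta)x=-(e_\theta\ot1)x$ we get
\[
\sum_\delta\bigl(c(\mu)-c(\mu-\delta)\bigr)\|x_\delta\|^2
=\sum_\delta\bigl(c(\lambda)-c(\lambda'+\delta)\bigr)\|x_\delta\|^2 .
\]
Expanding $c$ gives the second sum rule.

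Now take $\mu=n\lambda$. Every $\delta\ne0$ that occurs contains an active
root $\alpha$, and $\nu+2\rho$ is dominant. Hence
\[
(\nu+2\rho,\delta)\ \ge\ (\nu+2\rho,\alpha)\ \ge\ n\gamma-C' ,
\]
where $C'$ is independent of $n$ because $\lambda'$ is a weight of $V$. The
right sides of Eq.\ref{sum} are bounded for the same reason. So
$\sum_{\delta\ne0}\|x_\delta\|^2\le C/[n]$.

For the second estimate let $\xi$, $s$ and $\xi_k$ be as in Eq.\ref{move}.
From $P_{n+1}b_k=P_{n+1}$ we get $P_{n+1}\xi_k=s^{-k}P_{n+1}\xi_0$. Applying
$P_{n+1}$ to $\sum_ks^{-k}\xi_k$ and comparing norms yields
\begin{equation}\label{lead}
\|P_{n+1}(\xi\ot v^n)\|^2\le
\Bigl(\sum_{k=0}^nq^{2k(\lambda,\beta)}\Bigr)^{-1}\le\frac1{[n+1]} .
\end{equation}
Both estimates extend to sums of weight vectors, since different weights are
orthogonal. \hfill$\Box$

\medskip
Let us now determine the phase space seen at high excitation. The normalized
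operators $Z_i=[N]^{-1/2}a_i^\dagger$ are bounded. The vacuum is cyclic, and
$1-Z_iZ_i^*$ projects onto it. So the $C^*$-algebra generated by the $Z_i$
contains the compact operators. Let $\mathcal O$ be the quotient by them, and
let $z_i$ be the class of $Z_i$. Let $u_{ij}\in C(G_q)$ be the matrix
coefficients of $V$.

\medskip\noindent{\bf Theorem 3.} {\it For all $G$, $\lambda$ and $q\ge1$ the
map $z_j\mapsto u_{1j}$ is an isomorphism of $\mathcal O$ onto the
$C^*$-subalgebra of $C(G_q)$ generated by $u_{11},\dots,u_{1d}$.}

\medskip
This subalgebra is the $q$-deformation of the functions on the orbit $Gv$,
a circle bundle over a flag manifold. For $q=1$ the commutativity of
$\mathcal O$ is also covered by [11]. The strategy of the proof, ergodicity
together with one character, is that of [6]. Theorems 1 and 2 supply the
input that was conjectural there.

\medskip\noindent{\it Proof.}
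On $V\ot\F_n$ the matrix $(Z_i^*Z_j-b^{ik}_{jl}Z_kZ_l^*)$ is $P_{n+1}-B_n$.
By Theorem 1 its norm is exactly $1/(t[n])$, which tends to zero. Hence
$z_i^*z_j=b^{ik}_{jl}z_kz_l^*$, and the normal ordered monomials $z_Iz_J^*$
span a dense subspace of $\mathcal O$.

Let $U$ be the unitary representation of $G_q$ on $\F$. Conjugation by $U$
induces a coaction $\Phi(z_j)=z_i\ot u_{ij}$. The span of the $z_Iz_J^*$ with
$|I|=k$, $|J|=l$ is an equivariant image of $\F_k\ot\overline{\F_l}$. This
module has an invariant vector only for $k=l$. It is then unique up to a
factor, with image $\sum_Iz_Iz_I^*=1$. With $h$ the Haar state it follows
that $({\rm id}\ot h)\Phi=\varphi(\cdot)1$ for a state $\varphi$.

The quantum group $G_q$ is coamenable [7]: on $C(G_q)$ the state $h$ is
faithful and the counit is bounded. The counit shows that $\Phi$ is
injective. Therefore $\varphi$ is faithful.

Let $p$ project onto the closed span of the $v^n$. It commutes with $Z_1$,
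which acts on its range as the unilateral shift. For $j>1$ we have $pZ_j=0$.
Moreover $Z_jp$ is compact, since the vectors $Z_jv^n$ are orthogonal and
tend to zero by Eq.\ref{cg}. Compression by $p$ thus maps $\mathcal O$
homomorphically onto the continuous functions on the circle. Evaluation at 1
gives a character $\chi_1$ with $\chi_1(z_j)=\delta_{1j}$.

The homomorphism $\Psi=(\chi_1\ot{\rm id})\Phi$ sends $z_j$ to $u_{1j}$ and
satisfies $h\Psi=\varphi$. Since $\varphi$ is faithful, $\Psi$ is injective.
\hfill$\Box$

\medskip
One may ask whether another normalization or another matrix could turn $D$
into the Kronecker symbol. By Schur's lemma, covariant raising operators from
$\F_n$ to $\F_{n+1}$ are multiples of the $Z_i$. So the following settles the
question for $q>1$.

\medskip\noindent{\bf Theorem 4.} {\it Let $q>1$ and $c_i=w(N)^{1/2}Z_i$ with
$w(n)>0$. If $c_i^*c_j=\delta^i_j+T^{ik}_{jl}c_kc_l^*$ for some constant
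matrix $T$, then $b$ obeys the Hecke relation $(b-1)(tb+1)=0$.}

\medskip\noindent{\it Proof.}
On $V\ot\F_n$ the relation says that $w(n+1)P_{n+1}-1$ is $w(n)$ times the
compression of $T\ot1$. The cases $n=0,1$ give $w(1)=1$ and $T=w(2)P_2-1$.
Thus the compression of $P_2\ot1$ is a scalar $\sigma_n$ on the orthogonal
complement of $\F_{n+1}$.

Let $x\in V\ot V$ be a highest weight vector of weight $2\lambda-\beta$,
$\beta\ne0$, with leading term $\xi\ot v$, $\|\xi\|=1$. Then
$(1\ot P_n)(x\ot v^{n-1})$ is a highest weight vector in that complement,
with leading term $\xi\ot v^n$. Eqs.\ref{cg} and \ref{lead} give
\[
\lim_n\sigma_n=\|P_2(\xi\ot v)\|^2\le\bigl(1+q^{2(\lambda,\beta)}\bigr)^{-1}.
\]
For a minimal root $\beta$, the fixed vector found in Section 2 shows that
the limit equals $1/(1+t)$. Hence every $\beta$ has
$(\lambda,\beta)\le\gamma$, and so is a minimal root. On these components
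$b=-1/t$. \hfill$\Box$

\medskip
For example, if $V$ is self-dual then $\beta=2\lambda$ occurs. This is a
simple root only for the spin $1/2$ representation of an $SU_q(2)$ factor.
For every other self-dual $V$ the operator $D$ is indispensable.

\section{Driving forces}
Let the sources $g^i(\tau)$ be bounded operators on an auxiliary Hilbert
space, continuously differentiable in norm, and let $\omega>0$. Consider
\begin{equation}
H(\tau)=\omega[N]-a_i^\dagger\ot g^i(\tau)-a^i\ot g^i(\tau)^* .
\end{equation}
For each $i$ we have $\|a_i^\dagger\psi\|^2\le(\psi,(t[N]+1)\psi)$ and
$\|a^i\psi\|^2\le(\psi,[N]\psi)$. The source terms therefore have relative
bound zero with respect to $[N]$. By the Kato-Rellich theorem $H(\tau)$ is
self-adjoint on the fixed domain of $[N]$. Kato's theorem on time dependent
generators then gives a unitary propagator [12].

A covariant force of length $|f(\tau)|$ is $g^i=f(\tau)u_{i1}$. Since
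$U(a_1^\dagger\ot1)U^*=a_i^\dagger\ot u_{i1}$, we have
\[
H=U(H_1\ot1)U^*,\qquad H_1=\omega[N]-fa_1^\dagger-\bar fa^1 .
\]
The operator $U$ fixes the vacuum. The operator $H_1$ preserves the span of
the $v^n$, where $a^1a_1^\dagger-t\,a_1^\dagger a^1=1$. So the vacuum
amplitude is a complex number, and it depends on $G$, $\lambda$ and $q$ only
through $t$.

For constant $f\ne0$ and $t>1$ it can be given to all orders, whereas [1]
stops at $(f\bar f)^2$. The remaining one-mode problem is a known one,
belonging to the Al-Salam-Chihara polynomials [13]. Here is a short
derivation. Put $\zeta=f/\omega$, $y=|\zeta|^2$, and
\[
e_t(z)=\sum_{n\ge0}\frac{z^n}{[n]!}=\prod_{k\ge1}\bigl(1+(t-1)t^{-k}z\bigr).
\]
The one-mode wave functions are entire functions of $z=\bar\eta_1$, and $H_1$
has compact resolvent on them. The equation
$H_1\psi=\omega(\varepsilon-y)\psi$ reads
\[
(1-z/\bar\zeta)\,\psi(tz)=\bigl((1-z/\bar\zeta)(1+(t-1)\zeta z)
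-(t-1)\varepsilon z/\bar\zeta\bigr)\,\psi(z).
\]
Write the quadratic factor as $(1-Az)(1-Bz)$. The solution with $\psi(0)=1$
is
\[
\psi(z)=\prod_{k\ge1}\frac{(1-t^{-k}Az)(1-t^{-k}Bz)}{1-t^{-k}z/\bar\zeta}.
\]
It is entire exactly when $A$ or $B$ equals $t^p/\bar\zeta$ with
$p=0,1,\dots$. This gives
\[
E_p=\omega\bigl([p]-y\,t^{-p}\bigr),\qquad
\psi_p(z)=e_t(\zeta t^{-p}z)\prod_{j=0}^{p-1}(1-t^jz/\bar\zeta).
\]

The identity $(t-1)wz\,e_t(wz)=e_t(twz)-e_t(wz)$ shows that $\psi_p$ is a
linear combination of the $e_t(\zeta t^{-j}z)$ with $0\le j\le p$. In
particular it lies in the domain of $[N]$. The coefficient of the term $j=p$
is $\prod_{j<p}\bigl(1+t^{j+p}/((t-1)y)\bigr)$. Furthermore
$(e_t(wz),\psi)=\psi(\bar w)$, and $\psi_p$ vanishes at $\bar\zeta t^{-j}$
for $0\le j<p$. Only the term $j=p$ therefore contributes to the norm:
\begin{equation}
\|\psi_p\|^2=e_t(yt^{-2p})\prod_{j=0}^{p-1}(1-t^{j-p})
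\Bigl(1+\frac{t^{j+p}}{(t-1)y}\Bigr).
\end{equation}
The vacuum amplitude is
\begin{equation}
\langle0|e^{-i\tau H}|0\rangle
=\sum_{p\ge0}\frac{e^{-i\omega\tau([p]-yt^{-p})}}{\|\psi_p\|^2} .
\end{equation}
For $t\to1$ the weights $\|\psi_p\|^{-2}$ tend to the Poisson weights
$e^{-y}y^p/p!$ of the ordinary driven oscillator.

\section{References}
\begin{enumerate}
\item A.Kempf, Quantum Group Symmetric Bargmann Fock Construction,
hep-th/9211022; Lett. Math. Phys. 26 (1992) 1; J. Math. Phys. 34 (1993) 969
\item W.Pusz, S.L.Woronowicz, Rep. Math. Phys. 27 (1989) 231
\item J.Wess, B.Zumino, Nucl. Phys. Proc. Suppl. 18B (1991) 302
\item L.I.Korogodsky, q-alg/9708026
\item G.Fiore, q-alg/9610005
\item S.Bhattacharjee, O.Giselsson, S.Neshveyev, Cartan subproduct systems,
arXiv:2512.17690 (revised August 2026)
\item V.Chari, A.Pressley, A Guide to Quantum Groups (Cambridge, 1994);
S.Neshveyev, L.Tuset, Compact Quantum Groups and Their Representation
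Categories (SMF, 2013), Ch. 2
\item S.Vaes, R.Vergnioux, Duke Math. J. 140 (2007) 35
\item T.Koma, B.Nachtergaele, Lett. Math. Phys. 40 (1997) 1
\item D.Arnaudon, E.Buffenoir, E.Ragoucy, Ph.Roche, Lett. Math. Phys. 44
(1998) 201
\item M.Engli\v{s}, J.Eschmeier, Adv. Math. 274 (2015) 606
\item M.Reed, B.Simon, Methods of Modern Mathematical Physics II
(Academic Press, 1975), Theorems X.12 and X.70
\item R.Askey, M.Ismail, Mem. Amer. Math. Soc. 49, No. 300 (1984);
N.Saitoh, H.Yoshida, J. Math. Phys. 41 (2000) 5767
\end{enumerate}
\end{document}
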